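# Integral representation of linear maps on Colombeau algebras, and a conjecture of Garetto and Vernaeve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garetto proved that the generalized delta functional, restricted to the regular Colombeau algebra $\mathcal G^\infty(\Omega)$, is integration against an element of $\mathcal G_c(\Omega)$. We characterize all $\widetilde{\mathbb C}$-linear functionals and operators with such a representation: they are exactly the measurable ones. In Cohen's model every linear functional and operator has one, while under the continuum hypothesis some continuous functional does not. Thus the extension of Garetto's theorem to the whole dual is independent of ZFC. We also prove, in ZFC, the conjecture of Garetto and Vernaeve that some Hilbert module $\mathcal G_H$ carries a continuous functional that is not basic.

## 1. Introduction

### Notation

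Nets are indexed by $\varepsilon\in(0,1]$, with arbitrary dependence on $\varepsilon$. "Eventually" means for all sufficiently small $\varepsilon$.

Let $E$ be a Fréchet space with increasing defining seminorms $p_j$. A net $(u_\varepsilon)$ in $E$ is *moderate* if each $p_j(u_\varepsilon)$ is $O(\varepsilon^{-N})$ for some $N=N(j)$. It is *negligible* if each $p_j(u_\varepsilon)$ is $O(\varepsilon^r)$ for every $r$. The quotient $\mathcal G_E$ is a module over $\widetilde{\mathbb C}=\mathcal G_{\mathbb C}$. The sets $\{p_j(u_\varepsilon)=O(\varepsilon^r)\}$ form a base at $0$ for its sharp topology.

Let $\Omega\subset\mathbb R^d$, $d\ge1$, be nonempty and open. The choices $E=C^\infty(\Omega)$ and $E=\mathscr S(\mathbb R^d)$ give $\mathcal G(\Omega)$ and $\mathcal G_{\mathscr S}(\mathbb R^d)$. A subscript $c$ denotes compact support. For maps between these modules, *linear* means $\widetilde{\mathbb C}$-linear, and continuity is not assumed.

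For $\sigma\ge0$, call a net *$\sigma$-regular* if
$$\exists N\ \forall j:\quad p_j(u_\varepsilon)=O(\varepsilon^{-N-\sigma j}).$$
These nets define a submodule $\mathcal R_\sigma(E)\subset\mathcal G_E$. Similarly, $\mathcal R_\sigma(\Omega)\subset\mathcal G(\Omega)$ is defined by
$$\forall L\Subset\Omega\ \exists N\ \forall\alpha:\quad \sup_L|\partial^\alpha u_\varepsilon|=O(\varepsilon^{-N-\sigma|\alpha|}).$$
Thus $\mathcal R_0(\Omega)=\mathcal G^\infty(\Omega)$ and $\mathcal R_0(\mathscr S)=\mathcal G^\infty_{\mathscr S}$.

A functional $T$ on $\mathcal G_E$ is *basic* if $Tu=[T_\varepsilon u_\varepsilon]$ for a net $T_\varepsilon\in E'$ with $|T_\varepsilon|\le\varepsilon^{-N}p_m$ eventually, for some $m,N$. On $\mathcal G_c(\Omega)$ one takes $T_\varepsilon\in\mathcal D'(\Omega)$ and requires such a bound on each $\mathcal D_L$, $L\Subset\Omega$.

### Previous results

Garetto [G1, Theorem 2.1] proved that for each compactly supported generalized point $\tilde x$ there is $v\in\mathcal G_c(\Omega)$ with
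$$u(\tilde x)=\int_\Omega v(y)u(y)\,dy\qquad(u\in\mathcal G^\infty(\Omega)).$$
She deduced a kernel representation of the identity operator [G1, Theorem 2.3].

Delcroix [D1] proved a kernel theorem for operators induced by nets of continuous linear maps with suitable growth. It holds on spaces of slow growth contained in $\mathcal R_{1,c}$. A tempered version is in [D2], and the spaces of slow growth were analysed by Vernaeve [V]. Garetto developed microlocal analysis and a structure theorem for basic functionals [G2, G3].

All these representation results assume that the map is already given by a net of classical linear maps. Garetto and Vernaeve [GV, §4] characterized the basic functionals on $\mathcal G_H$, for a Hilbert space $H$, by the Riesz representation property. They conjectured that for some $H$ there is a continuous functional that is not basic. To my knowledge this conjecture has remained open, as has the corresponding question for the three duals studied in [G1].

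### New results

Put $I_n=(2^{-n-1},2^{-n}]$. Identify a sequence $f\in E^{\mathbb N}$ with the *step net* equal to $f_n$ on $I_n$.

Let $E,F$ be separable Fréchet spaces, $M\subset\mathcal G_E$ a submodule and $T:M\to\mathcal G_F$ linear. Let $\mathrm{St}\subset E^{\mathbb N}$ be the set of step nets representing elements of $M$. For $M=\mathcal G_c(\Omega)$ or $\mathcal R_{\sigma,c}(\Omega)$, we include only sequences with a common compact support.

**Definition.** $T$ is *measurable* if representatives $\Phi(f)$ of $Tf$, for $f\in\mathrm{St}$, can be chosen so that all the functions
$$(f,g)\longmapsto\sup_{\varepsilon\in I_n}q\big(\Phi(f)_\varepsilon-\Phi(g)_\varepsilon\big)\tag{1}$$
are measurable on $\mathrm{St}\times\mathrm{St}$. Here $n\in\mathbb N$, $q$ is a continuous seminorm on $F$, and we use the sigma-algebra generated by the analytic subsets of $E^{\mathbb N}\times E^{\mathbb N}$.

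Maps induced by nets of continuous linear maps are measurable, because (1) is then lower semicontinuous (on each $\mathcal D_L^{\mathbb N}\times\mathcal D_L^{\mathbb N}$ in the compactly supported case). So is any map for which $\Phi(f)_\varepsilon$ is a Borel function of $(f,\varepsilon)$. The lifting $\Phi$ need not be linear, and $\Phi(f)_\varepsilon$ may depend on the entire net $f$.

We consider the following settings. Here $\sigma\ge0$ and $\Omega'\subset\mathbb R^{d'}$ is open. The case $d'=0$ is allowed and gives the target $\widetilde{\mathbb C}$.

| | Linear map $T$ | Integral representation |
|---|---|---|
| (I) | $\mathcal R_\sigma(\Omega)\to\widetilde{\mathbb C}$ | $Tu=\int vu$, with $v\in\mathcal G_c(\Omega)$ |
| (II) | $\mathcal R_{\sigma,c}(\Omega)\to\mathcal G(\Omega')$ | $Tu=\int K(\cdot,y)u(y)dy$, with $K\in\mathcal G(\Omega'\times\Omega)$ |
| (III) | $\mathcal G^\infty_{\mathscr S}(\mathbb R^d)\to\mathcal G_{\mathscr S}(\mathbb R^{d'})$ | the same, with $K\in\mathcal G_{\mathscr S}(\mathbb R^{d'+d})$ |

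A *Cohen model* means an extension of a model $V$ of ZFC by more than $(2^{\aleph_0})^V$ Cohen reals.

**Theorem A.**

1. (ZFC) In each of (I)–(III), $T$ has an integral representation if and only if it is measurable.
2. In a Cohen model, every $T$ in (I)–(III) has an integral representation.
3. (CH) For each $x_0\in\Omega$ there is a continuous linear functional on $\mathcal G(\Omega)$, with support $\{x_0\}$, that agrees on $\mathcal G_c^\infty(\Omega)$ with no basic functional. In particular, it is not an integral there.
4. (ZFC) For every $T$ in (I) and every countable $C\subset\mathcal R_\sigma(\Omega)$, there is $v\in\mathcal G_c(\Omega)$ with $Tu=\int vu$ for all $u\in C$.

**Theorem B.** Let $M$ be $\mathcal G(\Omega)$, $\mathcal G_c(\Omega)$, $\mathcal G_{\mathscr S}(\mathbb R^d)$ or $\mathcal G_{\ell^2}$.

1. (ZFC) A linear functional on $M$ is basic if and only if it is measurable.
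2. In a Cohen model, every linear functional on $M$ is basic.
3. (CH) Some continuous linear functional on $M$ is not basic.

**Theorem C** (ZFC). For every nonseparable Hilbert space $H$, some continuous linear functional on $\mathcal G_H$ is not basic.

Theorem A(1) contains Garetto's theorem (take $T=\delta_{\tilde x}$ and $\sigma=0$) and the existence of kernels in [D1]. By A(2) and A(3), if ZFC is consistent, it neither proves nor refutes that every element of the dual of $\mathcal G(\Omega)$ is an integral on $\mathcal G^\infty(\Omega)$. Theorem C proves the Garetto–Vernaeve conjecture, and Theorem B shows that its separable case is independent of ZFC.

A fixed bound $\sigma$ is necessary even for $\delta_{\tilde x}$. The $\sigma$-regular net $u_\varepsilon(y)=\exp(i\varepsilon^{-\sigma}(y_1-x_{\varepsilon,1}))$ has $u(\tilde x)=1$. But integration by parts gives $\int v_\varepsilon u_\varepsilon=O(\varepsilon^{\sigma-N})$, with $N$ depending only on $v$.

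### Sources of the method

Trivializing coherent families by adding Cohen reals goes back to Dow, Simon and Vaughan [DSV] and Kamo [Ka]. Todorcevic [T] proved that analytic coherent families are trivial. Section 3 adapts these ideas, using a relative of the partition principles in [LZ].

De Bondt, Farah and Vignati [DFV] and De Bondt and Vignati [DV] proved lifting theorems for reduced products under forcing axioms, and noted their failure under CH. Those theorems concern countable or separable factors. They do not apply directly here, since spaces of functions on $I_n$ are nonseparable and regular nets do not form a product.

The counterexamples use the standard countable-saturation recursion under CH and the coherent injections of the Aronszajn tree construction.

## 2. Locality and automatic bounds

Indicator functions of sets $S\subset(0,1]$ define elements of $\widetilde{\mathbb C}$. Hence a linear map $T$ is *local*: if $u_\varepsilon=u'_\varepsilon$ on $S$, then any representatives of $Tu$ and $Tu'$ differ negligibly on $S$. We write $(Tu)_\varepsilon$ for an arbitrary representative.

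For fixed $E$ and $\sigma$, put
$$\mathcal B=\{(u_\varepsilon):\ p_j(u_\varepsilon)=O(\varepsilon^{-1-\sigma j})\text{ for all }j\}.$$
Every $\sigma$-regular net is a power of $\varepsilon$ times a net in $\mathcal B$.

**Lemma 1.** Let $T$ be linear.

(a) If $T:\mathcal R_\sigma(E)\to\mathcal G_F$ and $q$ is a continuous seminorm on $F$, there is $N$ such that, for every $u\in\mathcal B$, eventually $q((Tu)_\varepsilon)\le\varepsilon^{-N}$.

(b) If $T:\mathcal G_E\to\widetilde{\mathbb C}$, there are $m,N$ such that $|(Tu)_\varepsilon|\le\varepsilon^{-N}$ eventually whenever $p_m(u_\varepsilon)\le1$ eventually. In particular, $T$ is continuous.

(c) If $T$ is a functional on $\mathcal G(\Omega)$ or $\mathcal R_\sigma(\Omega)$, there is $\chi\in C_c^\infty(\Omega)$ with $Tu=T(\chi u)$ for all $u$.

*Proof.* In (b) and (c) let $q=|\cdot|$. Suppose the assertion fails. Then there are nets $u^k$ and sets $S_k$ accumulating at $0$ such that $q((Tu^k)_\varepsilon)>\varepsilon^{-k}$ on $S_k$. After shrinking $S_k$, we can arrange the following.

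- In (a), $u^k\in\mathcal B$, and $p_j(u^k_\varepsilon)\le\varepsilon^{-2-\sigma j}$ on $S_k$ for $j\le k$.
- In (b), $p_k(u^k_\varepsilon)\le1$ on $S_k$.
- In (c), $u^k$ vanishes on the $k$-th set of a compact exhaustion of $\Omega$. To get this, take a net $(1-\chi)u$ with nonzero image and multiply it by a power of $\varepsilon$.

Shrink the $S_k$ to pairwise disjoint sets that still accumulate at $0$. This is done by choosing points one at a time, visiting each $k$ infinitely often. Let $u=u^k$ on $S_k$ and $u=0$ elsewhere.

For each fixed seminorm, or compact set in (c), the listed condition controls all but finitely many $k$. So $u$ represents an element of the domain. By locality, $q((Tu)_\varepsilon)>\varepsilon^{-k}/2$ for small $\varepsilon\in S_k$, for every $k$. This contradicts moderateness. ∎

## 3. A partition principle

Let $X=\mathbb N^{\mathbb N}$, and let $[t]$ be the basic open set determined by a finite word $t$. Call a function $\theta:X\times X\to\mathbb N$ *linked* if there are $k\in\mathbb N$, a nonmeagre set $Y\subset X$ and a nonempty open set $U\subset X$ such that
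$$\{c\in U:\ \theta(a,c)=\theta(b,c)=k\}\ \text{ is dense in }U\quad\text{for all }a,b\in Y.$$
Let **(P)** be the statement that every such $\theta$ is linked.

**Lemma 2.** (a) Every Baire measurable $\theta$ is linked. (b) (P) holds in Cohen models.

*Proof.* (a) Some $\theta^{-1}(k)$ is comeagre in a nonempty open rectangle $U'\times U$. By the Kuratowski–Ulam theorem, the set $Y$ of those $a\in U'$ whose section is comeagre in $U$ is comeagre in $U'$. Any two such sections have intersection dense in $U$.

(b) Let $\lambda=(2^{\aleph_0})^V<\kappa$. Force with the finite-support product of $\kappa$ copies of $\mathbb N^{<\mathbb N}$, and let $G$ be generic.

We first recall why $Y_0=X\cap V$ is nonmeagre in $V[G]$. Any sequence of closed nowhere dense sets $F_i$ has names over a countable subproduct. For each condition $p$ of that subproduct and each $i$, the set $\{a\in Y_0:p\Vdash a\in\dot F_i\}$ is nowhere dense in $V$. Baire's theorem in $V$ gives a point outside these countably many sets, and hence outside $\bigcup_iF_i$.

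Given $\theta\in V[G]$, define there
$$Q=\{(a,b,k,t)\in Y_0^2\times\mathbb N\times\mathbb N^{<\mathbb N}:\ \exists c\in[t]\ \ \theta(a,c)=\theta(b,c)=k\}.$$
This is a subset of a ground-model set of size $\lambda$. By the countable chain condition, $Q\in W=V[G|A]$ for some $A\subset\kappa$ in $V$ of size at most $\lambda$.

Regard $V[G]$ as an extension of $W$ by the remaining coordinates. Choose a name $\dot\theta$ and a condition $r$ forcing that $\dot\theta:X\times X\to\mathbb N$ and that $\check Q$ is obtained from $\dot\theta$ by the displayed formula. Fix $\xi\in\kappa\setminus A$, and let $\dot c$ name the Cohen real at $\xi$.

Work in $W$. For each $a\in Y_0$ choose $p_a\le r$ and $k_a$ with $p_a\Vdash\dot\theta(a,\dot c)=k_a$. These conditions use at most $\lambda$ coordinates, which we label injectively by elements of $2^{\mathbb N}$. Assign to $p_a$ a *type*, consisting of:

- an integer $\ell$ such that the labels in the support of $p_a$ have distinct initial segments of length $\ell$;
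- the finite map sending each of these segments to the corresponding value of $p_a$.

There are countably many types. Two conditions of the same type agree on the intersection of their supports, so they are compatible.

Partition $Y_0$ into countably many pieces according to the type, $k_a$ and $p_a(\xi)$. One piece $Y$ is nonmeagre in $V[G]$. Let $k_a=k$ and $p_a(\xi)=t$ on $Y$.

Take $a,b\in Y$ and $t'\supset t$. Extend the union of $p_a$ and $p_b$ by putting $t'$ at $\xi$. This condition lies below $r$ and forces $(a,b,k,t')\in\check Q$, with witness $\dot c$. Hence $(a,b,k,t')\in Q$. So $k$, $Y$ and $[t]$ show that $\theta$ is linked. ∎

For the next lemma, let $D$ be a countable discrete set. Let $Z_k(n)\subset D$, for $k,n\in\mathbb N$, be nonempty and decreasing in $k$. Put
$$\mathcal Z=\{f\in D^{\mathbb N}:\ \text{for each }k,\ f_n\in Z_k(n)\text{ for all large }n\}.$$

**Lemma 3.** Let $d_n$ be $[0,\infty]$-valued pseudometrics on $\mathcal Z$. Suppose that for all $f,g\in\mathcal Z$,
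$$d_n(f,g)\le1\quad\text{for all but finitely many }n\text{ with }f_n=g_n.\tag{2}$$
Assume either (P), or that each $d_n$ is measurable for the sigma-algebra generated by the analytic sets. Then there are $g^{n,z}\in\mathcal Z$, for $n\in\mathbb N$ and $z\in D$, such that every $f\in\mathcal Z$ satisfies
$$d_n(f,g^{n,f_n})\le3\quad\text{for all large }n.$$

*Proof.* Identify $X$ with the space of sequences $a=((\nu_n,i_n))_n$ in $\{0,1\}\times\mathbb N$ that have infinitely many $\nu_n=1$. Cutting after each such term gives a homeomorphism with $\mathbb N^{\mathbb N}$.

Enumerate each $Z_k(n)$, allowing repetitions. Put $k_n=\sum_{j<n}\nu_j$, and let $f^a_n$ be the $i_n$-th element of $Z_{k_n}(n)$. Since $k_n\to\infty$, this defines a continuous map $a\mapsto f^a$ from $X$ to $\mathcal Z$. Padding a word with terms having $\nu=0$ shows:

$(*)$ If $n\ge|t|$ and $z\in Z_{|t|}(n)$, there is $t'\supset t$ such that $f^a_n=z$ for all $a\in[t']$.

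Let $\theta(a,c)$ be the least $k$ such that $d_n(f^a,f^c)\le1$ whenever $n\ge k$ and $f^a_n=f^c_n$. It exists by (2). If the $d_n$ are measurable, then $\theta$ is Baire measurable, because analytic sets have the Baire property. So $\theta$ is linked under either hypothesis. Take witnesses $k,Y,[t]$, and put $r=\max(k,|t|)$.

Suppose $a,b\in Y$, $n\ge r$ and $f^a_n=f^b_n\in Z_r(n)$. By $(*)$ and density, there is $c$ with $f^c_n=f^a_n$ and $\theta(a,c)=\theta(b,c)=k$. Hence
$$d_n(f^a,f^b)\le2.\tag{3}$$

Let $g^{n,z}=f^b$ for some $b\in Y$ with $f^b_n=z$, if there is one. Otherwise choose $g^{n,z}$ arbitrarily.

Suppose that $f\in\mathcal Z$ and that $B=\{n:d_n(f,g^{n,f_n})>3\}$ is infinite. By $(*)$, the set of $a$ with $f^a_n=f_n$ for infinitely many $n\in B$ is a dense $G_\delta$. So it contains some $a\in Y$. For large such $n$, (2) gives $d_n(f,f^a)\le1$, and (3) gives $d_n(f^a,g^{n,f_n})\le2$. This contradicts $n\in B$. ∎

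## 4. Pointwise liftings

Call a linear map *good* if it is measurable or (P) holds. Integral operators and basic functionals are measurable. By Lemma 2(b), parts (1) and (2) of Theorems A and B therefore follow once we represent all good maps.

**Proposition 4.** Let $E,F$ be separable Fréchet spaces and let $T:\mathcal R_\sigma(E)\to\mathcal G_F$ be good. There are maps $h_\varepsilon:E\to F$, not necessarily linear, such that $(h_\varepsilon(u_\varepsilon))$ represents $Tu$ for every $u\in\mathcal B$.

*Proof.* Let $q_r$ be increasing defining seminorms of $F$. Let $D\subset E$ be countable and dense, with $0\in D$, and put
$$Z_k(n)=\{z\in D:\ p_j(z)\le2^{n(2+\sigma j)}\text{ for }j\le k\}.$$
Elements of $\mathcal Z$ are $\sigma$-regular step nets. Choose representatives $\Phi(f)$ of $Tf$, as in the definition if $T$ is measurable. For fixed $r$, the pseudometrics
$$d_n(f,g)=2^{rn}\sup_{\varepsilon\in I_n}q_r\big(\Phi(f)_\varepsilon-\Phi(g)_\varepsilon\big)$$
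satisfy (2) by locality. Apply Lemma 3, and set $h^r_\varepsilon(z)=\Phi(g^{n,z})_\varepsilon$ for $\varepsilon\in I_n$. For each $f\in\mathcal Z$ we get
$$\sup_{\varepsilon\in I_n}q_r\big(\Phi(f)_\varepsilon-h^r_\varepsilon(f_n)\big)\le3\cdot2^{-rn}\quad\text{for large }n.\tag{4}$$

Let $r(n,z)$ be the largest $r\le n$ such that
$$\sup_{\varepsilon\in I_n}q_i\big(h^r_\varepsilon(z)-h^i_\varepsilon(z)\big)\le6\cdot2^{-in}\quad\text{for all }i\le r.$$
The value $r=0$ always qualifies. Put $h_\varepsilon(z)=h_\varepsilon^{r(n,z)}(z)$ for $\varepsilon\in I_n$.

For $f\in\mathcal Z$, (4) and the triangle inequality give $r(n,f_n)\to\infty$. Hence, for every $i$,
$$\sup_{\varepsilon\in I_n}q_i\big(\Phi(f)_\varepsilon-h_\varepsilon(f_n)\big)\le9\cdot2^{-in}\quad\text{for large }n.$$
So $h$ represents $T$ on the step nets in $\mathcal Z$.

Now let $u\in\mathcal B$ take values in $D$, and suppose $(Tu)_\varepsilon-h_\varepsilon(u_\varepsilon)$ is not negligible. Then there are $i$, an infinite set $A\subset\mathbb N$, and points $\varepsilon_n\in I_n$ for $n\in A$, at which its $q_i$-seminorm exceeds $\varepsilon_n^i$. Put $f_n=u_{\varepsilon_n}$ for $n\in A$ and $f_n=0$ otherwise. Then $f\in\mathcal Z$. By locality, $(Tu)_\varepsilon-\Phi(f)_\varepsilon$ is negligible on $\{\varepsilon_n:n\in A\}$. This contradicts the result for step nets.

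Finally, choose maps $\pi_n:E\to D$ with $p_n(x-\pi_nx)\le2^{-n^2}$. Applying $\pi_n$ on $I_n$ changes any net negligibly. So the maps $h_\varepsilon\circ\pi_n$, for $\varepsilon\in I_n$, work for all $u\in\mathcal B$. ∎

## 5. Sequence spaces

Let $\Lambda$ be $\mathbb Z^d$, $\mathbb N^d$ or $\{0\}$, and put $w(l)=1+|l|$. Let $s=s(\Lambda)$ be the space of rapidly decreasing sequences, with seminorms $p_j(x)=\sup_lw(l)^j|x_l|$ and unit vectors $e_l$. Let $\tilde s=s(\Lambda')$ be another such space, with seminorms $q_j$.

Call a net $\lambda_\varepsilon\ge1$ *admissible* if $\lambda_\varepsilon=O(\varepsilon^{-\sigma-\delta})$ for every $\delta>0$. If $p_0(u_\varepsilon)\le1$ and $u_\varepsilon$ is supported in $\{w\le\lambda_\varepsilon\}$ with $\lambda$ admissible, then $u\in\mathcal B$.

**Lemma 5.** For every $\sigma$-regular net $u$ in $s$ there is an admissible $\lambda_\varepsilon\le\varepsilon^{-\sigma-1}$ such that the restriction of $u_\varepsilon$ to $\{w>\lambda_\varepsilon\}$ is negligible.

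*Proof.* Choose $N$ and positive integers $k=k(\varepsilon)\to\infty$ such that $p_k(u_\varepsilon)\le\varepsilon^{-N-\sigma k}$ eventually. Put $\lambda_\varepsilon=\varepsilon^{-\sigma-1/\sqrt k}$. For $k\ge j$, the $p_j$-seminorm of the restriction is at most
$$\lambda_\varepsilon^{j-k}\varepsilon^{-N-\sigma k}=\varepsilon^{-N-\sigma j+(k-j)/\sqrt k}.$$
The exponent tends to infinity. ∎

**Proposition 6.** If $T:\mathcal R_\sigma(s)\to\mathcal G_{\tilde s}$ is good, there is a moderate net of rapidly decreasing matrices $K_\varepsilon$ on $\Lambda'\times\Lambda$ such that
$$Tu=\Big[\sum_lK_\varepsilon(\cdot,l)\,u_{\varepsilon,l}\Big]\qquad(u\in\mathcal R_\sigma(s)).\tag{5}$$

*Proof.* Take $h_\varepsilon$ from Proposition 4. Take exponents $N_j$ from Lemma 1(a) for the seminorms $q_j$, enlarged so that $N_j\ge N_0+j^2$.

*Step 1: the kernel.* Define $C_\varepsilon:\tilde s\to\tilde s$ by keeping the coordinate $y_\mu$ if
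$$|y_\mu|\le\varepsilon^{-N_j}w(\mu)^{-j}\quad\text{for all }j,$$
and replacing it by $0$ otherwise.

We claim that if, for each $j$, $q_j(y_\varepsilon)\le\varepsilon^{-N_j}$ eventually, then $y_\varepsilon-C_\varepsilon y_\varepsilon$ is negligible. Fix $J$. For small $\varepsilon$, a deleted coordinate $\mu$ violates the bound for some $j>J$. Then
$$\varepsilon^{-N_0}\ge|y_{\varepsilon,\mu}|>\varepsilon^{-N_0-j^2}w(\mu)^{-j},$$
so $w(\mu)>\varepsilon^{-J}$. Thus, eventually,
$$q_i(y_\varepsilon-C_\varepsilon y_\varepsilon)\le\varepsilon^Jq_{i+1}(y_\varepsilon)\le\varepsilon^{J-N_{i+1}}.$$
Since $J$ is arbitrary, the claim follows.

Put $K_\varepsilon(\cdot,l)=C_\varepsilon h_\varepsilon(e_l)$ if $w(l)\le\varepsilon^{-\sigma-1}$, and $K_\varepsilon(\cdot,l)=0$ otherwise. This net is moderate, because
$$w(\mu)^jw(l)^j|K_\varepsilon(\mu,l)|\le\varepsilon^{-N_j-(\sigma+1)j}.$$
By the claim, $K_\varepsilon(\cdot,l_\varepsilon)$ represents $T[e_{l_\varepsilon}]$ whenever $w(l_\varepsilon)$ is admissible.

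*Step 2: proof of (5).* Both sides are linear and unaffected by negligible changes of $u$. By Lemma 5, we may assume that $u\in\mathcal B$ and that $u_\varepsilon$ is supported in $\{w\le\lambda_\varepsilon\}$, with $\lambda_\varepsilon\le\varepsilon^{-\sigma-1}$ admissible.

Enumerate this set as $l_1,\dots,l_{r_\varepsilon}$, and put $x_{\varepsilon,i}=\sum_{k\le i}u_{\varepsilon,l_k}e_{l_k}$. Telescoping gives
$$h_\varepsilon(u_\varepsilon)-\sum_lK_\varepsilon(\cdot,l)u_{\varepsilon,l}=h_\varepsilon(0)+\sum_{i=1}^{r_\varepsilon}\Delta_{\varepsilon,i},$$
where
$$\Delta_{\varepsilon,i}=h_\varepsilon(x_{\varepsilon,i})-h_\varepsilon(x_{\varepsilon,i-1})-u_{\varepsilon,l_i}K_\varepsilon(\cdot,l_i).$$

Take *any* choice $i=i(\varepsilon)$. The nets $x_{\varepsilon,i}$ and $x_{\varepsilon,i-1}$ lie in $\mathcal B$, the scalar net $u_{\varepsilon,l_i}$ is moderate, and $w(l_i)$ is admissible. By linearity of $T$, the net $\Delta_{\varepsilon,i(\varepsilon)}$ is negligible.

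Choosing $i(\varepsilon)$ to maximize $q_j$ shows that $\max_iq_j(\Delta_{\varepsilon,i})$ is negligible for each $j$. The number $r_\varepsilon$ is moderate, and $h_\varepsilon(0)$ is negligible. This proves (5). ∎

**Proposition 7.** Every good functional $T$ on $\mathcal G_s$ is basic.

*Proof.* For $k\in\mathbb N$, Proposition 6 gives a kernel $v^k_\varepsilon(l)$ for the restriction of $T$ to $\mathcal R_k(s)$. If $w(l_\varepsilon)\le\varepsilon^{-k}$, then $v^k_\varepsilon(l_\varepsilon)$ represents $T[e_{l_\varepsilon}]$.

Take $m,N$ from Lemma 1(b). By choosing the worst index $l_\varepsilon$ for each $\varepsilon$, we see that for each $k$, eventually,
$$|v^k_\varepsilon(l)|\le\varepsilon^{-N}w(l)^m\qquad\text{if }w(l)\le\varepsilon^{-k},$$
$$|v^k_\varepsilon(l)-v^i_\varepsilon(l)|\le\varepsilon^k\qquad\text{if }i\le k\text{ and }w(l)\le\varepsilon^{-i}.$$
Let $k(\varepsilon)\to\infty$ so slowly that both estimates hold eventually with $k=k(\varepsilon)$. Put
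$$T_\varepsilon x=\sum_{w(l)\le\varepsilon^{-k(\varepsilon)}}v^{k(\varepsilon)}_\varepsilon(l)\,x_l.$$

The first estimate gives $|T_\varepsilon|\le C\varepsilon^{-N}p_{m+d+1}$, so $(T_\varepsilon)$ defines a basic functional. By the second, it agrees with $T$ on moderate nets supported in $\{w\le\varepsilon^{-i}\}$, for each $i$. These nets are dense, since the restriction of $u_\varepsilon$ to $\{w>\varepsilon^{-i}\}$ has $p_j$-seminorm at most $\varepsilon^ip_{j+1}(u_\varepsilon)$. Both functionals are continuous, so they coincide. ∎

**Proposition 8.** For any linear $T:\mathcal R_\sigma(s)\to\widetilde{\mathbb C}$ and any $u^1,u^2,\dots\in\mathcal R_\sigma(s)$, there is a moderate net $v_\varepsilon\in s$ with $Tu^i=[\sum_lv_\varepsilon(l)u^i_{\varepsilon,l}]$ for all $i$.

*Proof.* By Lemma 5, every $\sigma$-regular net with $p_0(u_\varepsilon)\le1$ lies in $\mathcal B$. Let $N$ be given by Lemma 1(a), and let $t^i$ represent $Tu^i$. For each $k$, eventually,
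$$\Big|\sum_{i\le k}c_it^i_\varepsilon\Big|\le\varepsilon^{-N}p_0\Big(\sum_{i\le k}c_iu^i_\varepsilon\Big)+\varepsilon^k\|c\|_1\quad\text{for all }c\in\mathbb C^k.$$
Otherwise, choose $c_\varepsilon$ with $\|c_\varepsilon\|_1=1$ violating this for arbitrarily small $\varepsilon$, and put $x_\varepsilon=\sum_ic_{\varepsilon,i}u^i_\varepsilon$. Lemma 1(a), applied to $x_\varepsilon/(p_0(x_\varepsilon)+\varepsilon^{N+k})$, gives a contradiction.

Give $s\times\mathbb C^k$ the norm $\varepsilon^{-N}p_0(x)+\varepsilon^k\|c\|_1$. Apply the Hahn–Banach theorem to the functional $(\sum c_iu^i_\varepsilon,c)\mapsto\sum c_it^i_\varepsilon$. We obtain a linear form $\ell_\varepsilon$ on $s$ with
$$|\ell_\varepsilon|\le\varepsilon^{-N}p_0,\qquad|\ell_\varepsilon(u^i_\varepsilon)-t^i_\varepsilon|\le\varepsilon^k\quad(i\le k).$$
Let $k=k(\varepsilon)\to\infty$ slowly. Put $v_\varepsilon(l)=\ell_\varepsilon(e_l)$ for $w(l)\le\varepsilon^{-\sigma-1}$, and $v_\varepsilon(l)=0$ otherwise. This net is moderate. By Lemma 5, the truncation changes each $\ell_\varepsilon(u^i_\varepsilon)$ negligibly. ∎

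## 6. Proof of the positive statements

Goodness is preserved by restriction and by composition with maps induced by fixed continuous linear maps. This is because continuous preimages of analytic sets are analytic.

### Theorem A(1), (2) and (4)

*Setting (III).* Hermite expansion identifies $\mathscr S(\mathbb R^d)$ with $s(\mathbb N^d)$, and Schwartz kernels with rapidly decreasing matrices. Apply Proposition 6 with $\sigma=0$.

*Setting (II).* Choose locally finite families $\chi_j\in C_c^\infty(\Omega)$ and $\psi_i\in C_c^\infty(\Omega')$ with $\sum\chi_j^2=1$ and $\sum\psi_i^2=1$. Enclose each support in the interior of a cube, and identify opposite faces to obtain tori $\mathbb T_j$ and $\mathbb T'_i$.

Fourier series identify $C^\infty(\mathbb T_j)$ with $s(\mathbb Z^d)$. This identification preserves $\sigma$-regularity, because $p_k\lesssim\|\cdot\|_{C^k}\lesssim p_{k+d+1}$. If $T$ is good, Proposition 6 shows that
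$$T_{ij}:\mathcal R_\sigma(C^\infty(\mathbb T_j))\to\mathcal G_{C^\infty(\mathbb T'_i)},\qquad T_{ij}f=\psi_i\,T(\chi_jf),$$
has a moderate smooth kernel $K_{ij}$. The locally finite sum
$$K(x,y)=\sum_{i,j}\psi_i(x)K_{ij}(x,y)\chi_j(y)$$
defines an element of $\mathcal G(\Omega'\times\Omega)$. For $u\in\mathcal R_{\sigma,c}(\Omega)$,
$$\int K(\cdot,y)u(y)\,dy=\sum_{i,j}\psi_i^2\,T(\chi_j^2u)=Tu.$$

*Setting (I).* By Lemma 1(c), $Tu=T(\chi u)$. Apply (II) with $d'=0$ to the restriction of $T$, and put $v=\chi K$.

For A(4), use the same localization with Proposition 8 in place of Proposition 6, applied to the countable sets $\{\chi_j\chi u:u\in C\}$. ∎

### Theorem B(1) and (2)

Let $T$ be good. For $\mathcal G_{\mathscr S}$, apply Proposition 7 through the Hermite expansion.

For $\mathcal G_c(\Omega)$, Proposition 7 represents $f\mapsto T(\chi_jf)$ on $\mathbb T_j$ by a net $T_{j,\varepsilon}$. Then $T_\varepsilon=\sum_jT_{j,\varepsilon}(\chi_j\,\cdot)$ represents $T$ and satisfies the required bound on each $\mathcal D_L$. The case of $\mathcal G(\Omega)$ follows by Lemma 1(c).

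For $\mathcal G_{\ell^2}$, apply Proposition 4 with $p_j=\|\cdot\|$ and $\sigma=0$. Inner products are linear in the first variable. Put
$$A_\varepsilon=\sup_{\|x\|=1}|h_\varepsilon(x)|.$$
This net is eventually finite and moderate, since otherwise some net of unit vectors would have a nonmoderate image. Choose unit vectors $x_\varepsilon$ with $|h_\varepsilon(x_\varepsilon)|\ge A_\varepsilon-e^{-1/\varepsilon}$ eventually.

Let $y_\varepsilon\perp x_\varepsilon$ with $\|y_\varepsilon\|\le1$, and fix $r$. Choose scalars $t_\varepsilon$ with $|t_\varepsilon|=\varepsilon^r$ and
$$|h_\varepsilon(x_\varepsilon)+t_\varepsilon h_\varepsilon(y_\varepsilon)|=|h_\varepsilon(x_\varepsilon)|+\varepsilon^r|h_\varepsilon(y_\varepsilon)|.$$
We have $1\le\|x_\varepsilon+t_\varepsilon y_\varepsilon\|\le1+\varepsilon^{2r}$. Linearity of $T$, applied to this vector after normalization, gives
$$A_\varepsilon+\varepsilon^r|h_\varepsilon(y_\varepsilon)|\le(1+\varepsilon^{2r})A_\varepsilon+\text{a negligible net}.$$
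Hence $|h_\varepsilon(y_\varepsilon)|\le\varepsilon^rA_\varepsilon$ up to a negligible net. Since $r$ is arbitrary, $Ty=0$.

By scaling, $T$ vanishes on every moderate net orthogonal to $(x_\varepsilon)$. Therefore $Tu=\langle u,x\rangle\,Tx$, which is basic. ∎

## 7. The counterexamples

Put $\varepsilon_n=2^{-n}$. For scalar sequences, write $a\approx b$ if $a_n-b_n=O(\varepsilon_n^r)$ for all $r$.

### Theorems A(3) and B(3)

Let $\mathcal M$ be the set of sequences $y=(y_n)_{n\ge1}$ with $y_n\in\mathbb C^n$ and $|y_n|=O(\varepsilon_n^{-N})$ for some $N$. Write $\langle y,v\rangle$ for the sequence $(\langle y_n,v_n\rangle)_n$.

**Lemma 9** (CH). There is a map $L$ from $\mathcal M$ to scalar sequences with the following properties.

(i) For every countable $C\subset\mathcal M$ there is $v\in\mathcal M$ with $|v_n|=o(n)$ and $L(y)\approx\langle y,v\rangle$ for all $y\in C$.

(ii) No $v\in\mathcal M$ satisfies $L(y)\approx\langle y,v\rangle$ for all $y\in\mathcal M$.

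*Proof.* Enumerate $\mathcal M=\{y^\alpha:\alpha<\omega_1\}$. We construct increasing countable sets $C_\alpha\subset\mathcal M$ and sequences $v^\alpha$ with $|v^\alpha_n|=o(n)$ such that
$$\langle y,v^\beta\rangle\approx\langle y,v^\alpha\rangle\qquad(\alpha<\beta,\ y\in C_\alpha).\tag{6}$$
Start with $C_0=\{0\}$ and $v^0=0$.

*Successor step.* List $C_\alpha$ as $c^1,c^2,\dots$, allowing repetitions. Choose unit vectors $z_n\in\mathbb C^n$ orthogonal to $c^1_n,\dots,c^{n-1}_n$. Both $v^\alpha$ and $v^\alpha+z$ satisfy the requirements for $v^{\alpha+1}$, and their pairings with $z$ differ by $1$. Choose one of them so that
$$\langle z,v^{\alpha+1}\rangle\not\approx\langle z,y^\alpha\rangle.\tag{7}$$
Put $C_{\alpha+1}=C_\alpha\cup\{y^\alpha,z\}$.

*Limit step.* For a limit ordinal $\beta$, put $C_\beta=\bigcup_{\alpha<\beta}C_\alpha$. Choose $\alpha_j\uparrow\beta$ and increasing finite sets $F_j\subset C_{\alpha_j}$ with union $C_\beta$. Choose $n_1<n_2<\cdots$ such that, for $n\ge n_j$,
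$$|v_n^{\alpha_j}|\le n/j,\qquad|\langle y_n,v_n^{\alpha_j}-v_n^{\alpha_i}\rangle|\le\varepsilon_n^j\quad(i\le j,\ y\in F_i).$$
Set $v^\beta_n=v_n^{\alpha_j}$ for $n_j\le n<n_{j+1}$, and $v_n^\beta=0$ for $n<n_1$. Then $|v^\beta_n|=o(n)$, and $\langle y,v^\beta\rangle\approx\langle y,v^{\alpha_i}\rangle$ for $y\in F_i$. This gives (6).

Define $L(y)=\langle y,v^\alpha\rangle$ for the first $\alpha$ with $y\in C_\alpha$. Every countable set lies in some $C_\alpha$, so (6) gives (i). Together, (6) and (7) give (ii). ∎

Assume $x_0=0$, and choose $\rho>0$ so that $\Omega$ contains the closed ball of radius $2\rho$ about $0$. Let $b\in C_c^\infty(\{|x|<\rho/2\})$ satisfy $b(0)=1$. For $1\le k\le n$ put
$$x_{n,k}=(\rho k/n^2,0,\dots,0),\qquad b_{n,k}(x)=b(n^2(x-x_{n,k})).$$
Then $b_{n,k}(x_{n,k'})=\delta_{kk'}$.

For a moderate net $u$ in $C^\infty(\Omega)$, define $Au\in\mathcal M$ by
$$(Au)_n=\big(u_{\varepsilon_n}(x_{n,k})\big)_{1\le k\le n}.$$
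Let $Tu$ be the class of the net equal to $L(Au)_n$ at $\varepsilon_n$ and to $0$ elsewhere.

Applying (i) to finite sets shows that $T$ is well defined on $\mathcal G(\Omega)$ and linear. It also gives, for large $n$,
$$|L(Au)_n|\le n^{3/2}\sup_{|x|\le\rho/n}|u_{\varepsilon_n}(x)|+\text{a negligible sequence}.$$
Since $n^{3/2}=O(\varepsilon_n^{-1})$, the functional $T$ is continuous. Its support is contained in $\{0\}$.

For $y\in\mathcal M$, let $Jy$ be the step net equal to $\sum_ky_{n,k}b_{n,k}$ on $I_n$, and to $0$ on $I_0$. Each derivative costs only a power of $n$, so $Jy$ represents an element of $\mathcal G_c^\infty(\Omega)$. Also $AJy=y$.

Suppose $T$ agreed on $\mathcal G_c^\infty(\Omega)$ with a basic functional $(T_\varepsilon)$. Then $v_{n,k}=\overline{T_{\varepsilon_n}b_{n,k}}$ would define $v\in\mathcal M$ with $L(y)\approx\langle y,v\rangle$ for all $y$. This contradicts (ii). In particular $T\ne0$, so its support is $\{0\}$. This proves A(3).

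The same formula and argument prove B(3) for $\mathcal G(\Omega)$, $\mathcal G_c(\Omega)$ and $\mathcal G_{\mathscr S}$. For $\mathcal G_{\ell^2}$, let $(Au)_n$ consist of the first $n$ coordinates of $u_{\varepsilon_n}$, and replace $b_{n,k}$ by the $k$-th unit vector. ∎

### Theorem C

We use the following ZFC fact [Ku, proof of Theorem II.5.9]. There are injections $\varphi_\alpha:\alpha\to\mathbb N$, for $\alpha<\omega_1$, such that $\varphi_\alpha$ and $\varphi_\beta|_\alpha$ differ at only finitely many points whenever $\alpha<\beta$.

Choose an orthonormal family $(b_\xi)_{\xi<\omega_1}$ in $H$. Put $v^\alpha_n=b_\xi$ if $\varphi_\alpha(\xi)=n$, and $v^\alpha_n=0$ if $n$ is not in the range of $\varphi_\alpha$.

Let $u$ be a moderate net in $H$. Each vector has only countably many nonzero coefficients. So there is $\alpha<\omega_1$ such that
$$u_{\varepsilon_n}\perp b_\xi\quad\text{for all }n\text{ and all }\xi\ge\alpha.\tag{8}$$
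Let $Tu$ be the class of the net equal to $\langle u_{\varepsilon_n},v^\alpha_n\rangle$ at $\varepsilon_n$ and to $0$ elsewhere.

This does not depend on $\alpha$. Indeed, let $\beta>\alpha$, and let $F\subset\alpha$ be the finite set on which $\varphi_\alpha$ and $\varphi_\beta$ differ. Take $n\notin\varphi_\alpha(F)\cup\varphi_\beta(F)$. Then either $v^\beta_n=v^\alpha_n$, or $v^\alpha_n=0$ and $v_n^\beta=b_\xi$ with $\xi\ge\alpha$. In both cases the pairings with $u_{\varepsilon_n}$ agree.

A single $\alpha$ serves any finite set of nets, and $\|v_n^\alpha\|\le1$. Hence $T$ is a well-defined linear functional on $\mathcal G_H$ with $|Tu|\le\|u\|$. In particular, it is continuous.

Suppose $T$ is basic. By the classical Riesz theorem, $Tu=[\langle u_\varepsilon,v_\varepsilon\rangle]$ for some moderate net $v$. Choose $\alpha$ so that (8) holds for $v$, and put $\beta=\alpha+\omega$. Define $u_{\varepsilon_n}=b_\xi$ when $n=\varphi_\beta(\xi)$ with $\alpha\le\xi<\beta$, and $u_\varepsilon=0$ for all other $\varepsilon$.

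Then $\langle u_\varepsilon,v_\varepsilon\rangle=0$ for all $\varepsilon$. But $Tu$, computed using $\beta$, has a representative equal to $1$ at infinitely many $\varepsilon_n$. This contradiction proves Theorem C. ∎
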